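\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\title[Polynomial patterns in low characteristic]{A short proof of the power saving for polynomial patterns in finite fields of low characteristic}
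\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ackelsberg and Bergelson: if $\{P_1, \dots, P_m\} \subseteq (\F_p[t])[y]$ is good for irrational equidistribution, then all $1$-bounded functions $f_1, \dots, f_m$ on $\F_q$, $q = p^k$, satisfy
\[
\Big\| \E_{y \in \F_q} \prod_{i=1}^m f_i(x + P_i(y)) - \prod_{i=1}^m \E_{z \in \F_q} f_i(z) \Big\|_{L^2(\F_q)} \ll_{P_1, \dots, P_m} q^{-\gamma}.
\]
The original proof bounds the average by a Gowers norm and then lowers the order of that norm. We instead run one PET induction on the error term itself. The argument needs no higher-order uniformity norms, no decomposition theorem, and no Weil bound. The exponent $\gamma > 0$ depends only on $m$ and the degrees.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Background and motivation}

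Our aim is to give a short proof of a theorem of Ackelsberg and Bergelson \cite{ab} on polynomial patterns in large finite fields of a fixed characteristic. Their theorem is modeled on the following result of Peluse for fields of large characteristic.

\begin{thm}[\cite{peluse}, Theorem 1.1] \label{thm: peluse}
Every linearly independent family $P_1, \dots, P_m \in \Z[y]$ with zero constant terms admits an exponent $\gamma > 0$ with the following property. If the characteristic of $\F_q$ is large in terms of the family and $A \subseteq \F_q$, then the number of pairs $(x,y) \in \F_q^2$ with $x, x + P_1(y), \dots, x + P_m(y) \in A$ is
$q^{1-m} |A|^{m+1} + O_{P_1, \dots, P_m}(q^{2-\gamma})$.
\end{thm}

When the characteristic $p$ is fixed, linear independence is not enough. For instance, the values of $y^p - y$ lie in a proper additive subgroup of $\F_q$. In \cite{ab}, the coefficients are taken from $\F_p[t]$, and independence is replaced by an equidistribution hypothesis, which we now recall.

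Let $\F_p((t^{-1}))$ be the field of Laurent series $\sum_{j \le N} c_j t^j$ over $\F_p$, and let $\T$ be the compact group $\F_p((t^{-1}))/\F_p[t]$. A Laurent series is \emph{rational} if it lies in $\F_p(t)$. A sequence $a : \F_p[t] \to \T$ is \emph{well-distributed} if, for each continuous $F : \T \to \C$, the averages of $F(a(n))$ along every F{\o}lner sequence in $\F_p[t]$ tend to the Haar integral of $F$.

\begin{defn}[\cite{ab}]
We call $\{P_1, \dots, P_m\} \subseteq (\F_p[t])[y]$ \emph{good for irrational equidistribution} if $n \mapsto \sum_{i=1}^m P_i(n) \alpha_i$ is well-distributed in $\T$ whenever at least one of $\alpha_1, \dots, \alpha_m \in \F_p((t^{-1}))$ is not rational.
\end{defn}

For general $m$, the proofs we know of Theorem \ref{thm: peluse} and its relatives have two stages. First, PET induction \cite{bergelson} bounds the count by a Gowers norm $U^s$ of large order. Second, \emph{degree lowering} brings $s$ down to $1$, using an induction over a larger class of averages twisted by characters. This is the plan of \cite{peluse}, of the multidimensional results \cite{kuca, hs}, and of \cite{ab}.

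In \cite{ab}, the first stage uses a form of PET adapted to the derivational degree. The second follows \cite{pp, fra}. It passes through a Hahn--Banach decomposition, the $U^2$ inverse theorem, an interchange lemma for iterated differences, and a lemma on low rank families of characters. The case $m = 1$ is imported from \cite{ab1}. In the proof below, PET is run with the ordinary degree, and the second stage shrinks to one case of the PET step together with a short lemma on multilinear forms.

\subsection{Main results}

We write $\D$ for the closed unit disk and $\E$ for an average over a finite set, which is $\F_q$ unless another is indicated. All $L^r$-norms are taken with respect to the uniform probability measure, and all characters are additive. As in \cite{ab}, a polynomial over $\F_p[t]$ is evaluated on $\F_q$, $q = p^k$, by identifying $\F_q$ with $\F_p[t]/(Q)$ for a monic irreducible $Q$ of degree $k$. Our estimates are uniform in $Q$.

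\begin{thm}[cf.\ \cite{ab}, Theorem 1.11] \label{thm: main}
Let $\{P_1, \dots, P_m\} \subseteq (\F_p[t])[y]$ be good for irrational equidistribution, with degrees at most $d$. There is $\gamma = \gamma(m,d) > 0$ such that the bound
\begin{equation} \label{eq: main}
\Big\| \E_y \prod_{i=1}^m f_i(x + P_i(y)) - \prod_{i=1}^m \E_z f_i(z) \Big\|_{L^2(\F_q)} \ll_{P_1, \dots, P_m} q^{-\gamma}
\end{equation}
holds for all $q = p^k$ and all $f_1, \dots, f_m : \F_q \to \D$.
\end{thm}

We deduce this from a statement about a single finite field of any characteristic.

\begin{defn}
Polynomials $P_1, \dots, P_m \in \F_q[y]$ form a \emph{nondegenerate} family if the function $y \mapsto \prod_{i=1}^m \chi_i(P_i(y))$ is nonconstant on $\F_q$ whenever the characters $\chi_1, \dots, \chi_m$ are not all trivial.
\end{defn}

\begin{thm} \label{thm: uniform}
For all $m$ and $d$ there are $C, \gamma > 0$ with the following property. If $\F_q$ is any finite field and $P_1, \dots, P_m \in \F_q[y]$ is a nondegenerate family with degrees at most $d$, then the left side of \eqref{eq: main} is at most $C q^{-\gamma}$ for all $f_1, \dots, f_m : \F_q \to \D$.
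\end{thm}

\begin{rem}
(1) Nondegeneracy is necessary. If it fails for $\chi_1, \dots, \chi_m$, then the choice $f_i = \chi_i$ makes the left side of \eqref{eq: main} equal to $1$.

(2) Theorem \ref{thm: uniform} also implies Theorem \ref{thm: peluse}. For large $p$, each nontrivial $\F_q$-linear combination of the polynomials there has a degree $n$ with $1 \le n < p$. Differencing it $n-1$ times leaves a polynomial of degree exactly $1$, so no nontrivial character is constant on its values.

(3) As in the earlier proofs, PET induction makes $\gamma$ very small. We do not track its value.
\end{rem}

The combinatorial consequence in \cite{ab} follows in the usual way; see Section \ref{sec: power saving}.

\begin{cor}[cf.\ \cite{ab}, Corollary 1.13] \label{cor: power saving}
In the setting of Theorem \ref{thm: main}, let $A_0, \dots, A_m \subseteq \F_q$. The number of pairs $(x,y) \in \F_q^2$ with $x \in A_0$ and $x + P_i(y) \in A_i$ for $1 \le i \le m$ is
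\[
q^{1-m} \prod_{i=0}^m |A_i| + O_{P_1, \dots, P_m} \big( |A_0|^{1/2} q^{3/2 - \gamma} \big).
\]
A set $A \subseteq \F_q$ that does not contain $m+1$ distinct elements of the form $x, x + P_1(y), \dots, x + P_m(y)$ has size $O_{P_1, \dots, P_m}(q^{1 - \gamma/(m + 1/2)})$.
\end{cor}

\subsection{Proof strategy}

Given $P_1, \dots, P_m \in \F_q[y]$ and a tuple $\bff = (f_1, \dots, f_m)$ of functions on $\F_q$, put
\[
T\bff(x) = \E_y \prod_{i=1}^m f_i(x + P_i(y)), \qquad
\pi(\bff) = \prod_{i=1}^m \E_z f_i(z), \qquad
B\bff = \tfrac{1}{2} \big( T\bff - \pi(\bff) \big).
\]
We call $\bff$ \emph{$1$-bounded} if each $f_i$ takes values in $\D$. In that case so does $B\bff$. The heart of the paper is the following criterion.

\begin{prop} \label{prop: criterion}
Let $P_1, \dots, P_m \in \F_q[y]$ be nonconstant polynomials of degree at most $d$, and let $1/q \le \delta \le 1$. Assume that
\begin{enumerate}[(i)]
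\item $|\E_x B\bff(x)| \le \delta$ for every $1$-bounded $\bff$, and
\item $|\E_y \prod_{i=1}^m \chi_i(P_i(y))| \le \delta$ whenever the characters $\chi_1, \dots, \chi_m$ are not all trivial.
\end{enumerate}
Then $\|B\bff\|_{L^2} \le C \delta^c$ for every $1$-bounded $\bff$, where $C, c > 0$ depend only on $m$ and $d$.
\end{prop}

Condition (i) follows from Theorem \ref{thm: uniform} for $m-1$ polynomials, and (ii) is an exponential sum estimate in one variable. Both are checked in Section \ref{sec: joint ergodicity}.

To prove the criterion, we show by PET induction that $B\bff$ is nearly orthogonal to a class of polynomial averages that includes $T\bff$. A PET step produces two shifted copies of $B\bff$. If the shifts differ by a nonconstant polynomial, we regard one copy as an arbitrary bounded function and apply the induction hypothesis.

Otherwise the copies combine into a multiplicative derivative. This is where the usual argument raises the order of the Gowers norm. We instead carry out the step before averaging over $y$, so that the derivative falls on the functions $f_i$. The result is again an average of the form $T(\cdot)$, and the induction hypothesis evaluates it. Its main term is small unless every $f_i$ has a large Fourier coefficient. This lets us replace the $f_i$ by characters, to which (ii) applies.

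The individual devices are known. The weights are Bergelson's \cite{bergelson}, and keeping the distinguished polynomial of largest degree follows Leibman \cite{leibman}. The induction on $m$, and the use of one value of $y$ in both copies to pass derivatives to the $f_i$, come from Peluse's degree lowering \cite{peluse}, which is the closest earlier argument. Lemma \ref{lem: characters} uses the replacement of a function by its dual function, as in \cite{pp}; Manners \cite{manners} calls this stashing. Lemma \ref{lem: weyl} is Weyl differencing, and Lemma \ref{lem: nondegenerate} is the compactness argument of \cite[Section 4]{ab}. What appears to be new is the choice of induction hypothesis, which lets each derivative be removed in the PET step that creates it.


\section{A criterion for multilinear forms over finite abelian groups} \label{sec: forms}

Let $G$ be a finite abelian group. For $f : G \to \C$, write $\hat{f}(\chi) = \E_{x \in G} f(x) \overline{\chi(x)}$, $\|\hat{f}\|_\infty = \max_\chi |\hat{f}(\chi)|$, and $\Delta_h f(x) = f(x) \overline{f(x+h)}$. Since $\E_{x \in G} \Delta_h f(x) = \sum_\chi |\hat{f}(\chi)|^2 \overline{\chi(h)}$, the Cauchy--Schwarz inequality and Parseval's identity give
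\begin{equation} \label{eq: parseval}
\E_{h \in G} \Big| \E_{x \in G} \Delta_h f(x) \Big| \le \Big( \sum_\chi |\hat{f}(\chi)|^4 \Big)^{1/2} \le \|\hat{f}\|_\infty
\qquad \text{for } f : G \to \D.
\end{equation}

\begin{lem} \label{lem: characters}
Let $\Phi$ be an $m$-linear form on $\C^G$, and let $K, \eps \ge 0$. Assume that
\begin{enumerate}[(a)]
\item $|\Phi(\bff)| \le \|f_i\|_{L^1}$ for every $1$-bounded $\bff$ and every $i$,
\item $|\Phi(\bff)|^2 \le K \|\hat{f_i}\|_\infty + \eps$ for every $1$-bounded $\bff$ and every $i$, and
\item $|\Phi(\chi_1, \dots, \chi_m)| \le \eps$ for all characters $\chi_1, \dots, \chi_m$.
\end{enumerate}
Then $|\Phi(\bff)| \le (K+1) \eps^{4^{-m}}$ for every $1$-bounded $\bff$.
\end{lem}

\begin{proof}
By (a), we may assume $\eps \le 1$. Let $M_i$ be the supremum of $|\Phi(\bff)|$ over the $1$-bounded $\bff$ in which $f_{i+1}, \dots, f_m$ are characters. Thus $M_0 \le \eps$.

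Fix $i \ge 1$ and such an $\bff$. Let $\lambda(g)$ be the value of $\Phi$ when $f_i$ is replaced by $g$, and write $\lambda(g) = \E_{x \in G} g(x) \overline{\phi(x)}$. Applying (a) to indicators of points shows that $\phi$ takes values in $\D$. Also, $|\hat{\phi}(\chi)| = |\lambda(\chi)| \le M_{i-1}$ for every $\chi$. By the Cauchy--Schwarz inequality and (b),
\[
|\Phi(\bff)|^4 = |\lambda(f_i)|^4 \le \|\phi\|_{L^2}^4 = \lambda(\phi)^2 \le K M_{i-1} + \eps.
\]
Hence $M_i^4 \le K M_{i-1} + \eps$, and $M_i \le (K+1) \eps^{4^{-i}}$ follows by induction.
\end{proof}


\section{Correlation estimates} \label{sec: correlation}

In this section we prove Proposition \ref{prop: criterion}, whose hypotheses are in force throughout. The words ``constant'' and ``degree'' refer to formal polynomials.

\subsection{Systems and weights}

A \emph{system of size $r \ge 0$} is a list $\cR = (R_0, R_1, \dots, R_r)$ of nonconstant polynomials in $\F_q[z]$ such that $\deg R_0 \le d+1$ and, for $1 \le j \le r$,
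\[
\deg R_j \le \deg R_0 \qquad \text{and} \qquad R_0 - R_j \text{ is nonconstant}.
\]
Repetitions among $R_1, \dots, R_r$ are allowed. A \emph{test} for $\cR$ is a linear functional of the form
\[
L(u) = \E_{x,z} u(x + R_0(z)) \prod_{j=1}^r g_j(x + R_j(z)), \qquad g_1, \dots, g_r : \F_q \to \D.
\]
Every test satisfies $|L(u)| \le \|u\|_{L^1}$.

The \emph{weight} of $\cR$ is the vector $w(\cR) = (w_{d+1}, \dots, w_1)$, where $w_n$ counts the distinct leading coefficients among the members of $\cR$ of degree $n$. We compare weights lexicographically, starting with $w_{d+1}$. This is a well-ordering. The next lemma is the standard PET step.

\begin{lem} \label{lem: step}
Let $L$ be a test for a system $\cR$ of size $r \ge 1$. There are a system $\cS = (S_0, \dots, S_s)$ with $s < r$ and $w(\cS) < w(\cR)$, and functions $g_1, \dots, g_s : \F_q \to \D$, such that every $u : \F_q \to \C$ satisfies
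\begin{equation} \label{eq: step}
|L(u)|^2 \le \E_h \E_{x,z} u(x + S_0(z)) \, \overline{u(x + S_0(z+h))} \, W_h(x,z),
\end{equation}
where $W_h(x,z) = \prod_{j=1}^s g_j(x + S_j(z)) \, \overline{g_j(x + S_j(z+h))}$.
\end{lem}

\begin{proof}
Let $n$ be the least degree among $R_1, \dots, R_r$. Among those of degree $n$, choose $R_*$ with $\deg(R_0 - R_*)$ as large as possible, and put $S_j = R_j - R_*$ for $0 \le j \le r$. Renumber the indices $1, \dots, r$ so that $S_1, \dots, S_s$ are nonconstant and $S_{s+1}, \dots, S_r$ are constant. One of the $S_j$ is zero, so $s < r$.

We check that $\cS$ is a system. The polynomials $S_0 = R_0 - R_*$ and $S_0 - S_j = R_0 - R_j$, $j \ge 1$, are nonconstant. If $n < \deg R_0$, then $\deg S_j \le \deg R_0 = \deg S_0$. If $n = \deg R_0$, then every $R_j$ has degree $n$. The choice of $R_*$ then gives $\deg(R_j - R_0) \le \deg S_0$, so $S_j = (R_j - R_0) + S_0$ again has degree at most $\deg S_0$.

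No member of $\cR$ has degree below $n$. Subtracting $R_*$ preserves the leading terms of degree above $n$. It translates the leading coefficients in degree $n$, and exactly one of them becomes zero. So $w_n$ drops by one while the higher entries are unchanged, and $w(\cS) < w(\cR)$.

Finally, the substitution $x \mapsto x - R_*(z)$ gives
\[
L(u) = \E_x \Big( \prod_{j > s} g_j(x + S_j(0)) \Big) \Big( \E_z u(x + S_0(z)) \prod_{j=1}^s g_j(x + S_j(z)) \Big).
\]
The first factor is bounded by $1$. Applying the Cauchy--Schwarz inequality in $x$ and expanding the square yields \eqref{eq: step}.
\end{proof}

\subsection{The induction}

\begin{prop} \label{prop: tests}
Let $L$ be a test for a system of weight $w$ and size $r$. Then $|L(B\bff)| \le C \delta^c$ for every $1$-bounded $\bff$, where $C, c > 0$ depend only on $m, d, w, r$.
\end{prop}

\begin{proof}
We induct on $w$, treating all $r$ at once. If $r = 0$, then $L(u) = \E_x u(x)$ and the claim is (i). So let $r \ge 1$.

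Let $\eps_0$ be the supremum of $|L'(B\bff)|$ over all $1$-bounded $\bff$ and all tests $L'$ for systems of size at most $2r$ and weight less than $w$. The entries of these weights are at most $2r+1$, so only finitely many weights occur. By the induction hypothesis,
\[
\eps := \eps_0 + r(d+1)\delta
\]
is at most $C' \delta^{c'}$, with $C', c' > 0$ depending only on $m, d, w, r$. It therefore suffices to bound $|L(B\bff)|$ by a fixed power of $\eps$, up to a constant.

Apply Lemma \ref{lem: step} to $L$. There are two cases:
\begin{enumerate}[\quad {Case} 1:]
\item $S_0(z+h) - S_0(z)$ is nonconstant in $z$ for some $h \in \F_q$;
\item $S_0(z+h) - S_0(z)$ is constant in $z$ for every $h \in \F_q$.
\end{enumerate}
Let $J = \{0, \dots, s\}$ in Case 1 and $J = \{1, \dots, s\}$ in Case 2. Define the list
\[
\cS_h = \big( S_0(z), \ S_1(z), \dots, S_s(z), \ (S_j(z+h))_{j \in J} \big).
\]
Call $h$ \emph{exceptional} if $S_0(z) - S_j(z+h)$ is constant in $z$ for some $j \in J$. The coefficients of $z, z^2, \dots$ in this difference are polynomials in $h$ of degree at most $d+1$. They are not all zero: for $j \ge 1$ take $h = 0$, and for $j = 0$ use the definition of Case 1. So the exceptional $h$ have density at most $r(d+1)/q \le r(d+1)\delta$. For every other $h$, the list $\cS_h$ is a system of size at most $2r$. Shifting $z$ preserves leading terms, so its weight is $w(\cS) < w$.

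\medskip
\noindent\emph{Case 1.} Take $u = B\bff$ in \eqref{eq: step}, and regard $\overline{u}$ as one more function with values in $\D$. For nonexceptional $h$, the average over $x$ and $z$ is then a test for $\cS_h$ evaluated at $B\bff$, so its modulus is at most $\eps_0$. For exceptional $h$, its modulus is at most $1$. Hence $|L(B\bff)|^2 \le \eps$.

\medskip
\noindent\emph{Case 2.} Here $S_0(z+h) = S_0(z) + \eta(h)$, where $\eta(h) = S_0(h) - S_0(0)$. Thus \eqref{eq: step} reads
\[
|L(u)|^2 \le \E_h L_h \big( \Delta_{\eta(h)} u \big), \qquad \text{where } L_h(v) = \E_{x,z} v(x + S_0(z)) W_h(x,z).
\]
The functional $L_h$ does not depend on $u$, and it is a test for $\cS_h$ when $h$ is nonexceptional. Given a $1$-bounded $\bff$, we apply this inequality to each of the functions $u_y(x) = \prod_{i=1}^m f_i(x + P_i(y))$. Writing $\Delta_a \bff = (\Delta_a f_1, \dots, \Delta_a f_m)$, we have $\E_y u_y = T\bff$ and $\E_y \Delta_a u_y = T(\Delta_a \bff)$. Therefore
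\begin{equation} \label{eq: key}
|L(T\bff)|^2 \le \E_y |L(u_y)|^2 \le \E_h L_h \big( T(\Delta_{\eta(h)} \bff) \big).
\end{equation}
Now $T = \pi + 2B$, and $\Delta_{\eta(h)} \bff$ is $1$-bounded. So the term on the right has modulus at most $|\pi(\Delta_{\eta(h)} \bff)| + 2\eps_0$ for nonexceptional $h$, and at most $1$ for exceptional $h$. The nonconstant polynomial $\eta$ takes each value at most $d+1$ times. Using \eqref{eq: parseval}, we obtain for every $i$
\[
|L(T\bff)|^2 \le \E_h \Big| \E_x \Delta_{\eta(h)} f_i(x) \Big| + 2\eps \le (d+1) \|\hat{f_i}\|_\infty + 2\eps.
\]
Since $|\pi(\bff)|^2 \le |\E_x f_i(x)| \le \|\hat{f_i}\|_\infty$, it follows that
\[
|L(B\bff)|^2 \le \tfrac{1}{2} |L(T\bff)|^2 + \tfrac{1}{2} |\pi(\bff)|^2 \le (d+1) \|\hat{f_i}\|_\infty + \eps.
\]

This is hypothesis (b) of Lemma \ref{lem: characters} for the $m$-linear form $\Phi(\bff) = L(B\bff)$. Hypothesis (a) holds because $|L(B\bff)| \le \|B\bff\|_{L^1} \le \|f_i\|_{L^1}$. For (c), note that $B(\chi_1, \dots, \chi_m)$ vanishes if all the characters are trivial. Otherwise it has constant modulus $\frac{1}{2} |\E_y \prod_i \chi_i(P_i(y))|$, which is at most $\delta \le \eps$ by (ii). The lemma gives $|L(B\bff)| \le (d+2) \eps^{4^{-m}}$.
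\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Proposition \ref{prop: criterion}]
The list $(z^{d+1}, z^{d+1} + P_1(z), \dots, z^{d+1} + P_m(z))$ is a system of size $m$ and weight $(1, 0, \dots, 0)$. For a $1$-bounded $\bff$, the functional
\[
L(u) = \E_x u(x) \overline{T\bff(x)} = \E_{x,z} u(x + z^{d+1}) \prod_{j=1}^m \overline{f_j(x + z^{d+1} + P_j(z))}
\]
is a test for this system. We have
\[
2 \|B\bff\|_{L^2}^2 = L(B\bff) - \overline{\pi(\bff)} \E_x B\bff(x).
\]
Proposition \ref{prop: tests} bounds the first term on the right, and (i) bounds the second.
\end{proof}


\section{Asymptotic joint ergodicity over finite fields} \label{sec: joint ergodicity}

\subsection{Nondegenerate families}

We first verify condition (ii). The Weil bound would give a saving of $q^{-1/2}$ (compare \cite{ab1}), but any power of $q$ is enough, and that has an elementary proof.

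\begin{lem} \label{lem: weyl}
Let $P_1, \dots, P_m \in \F_q[y]$ be a nondegenerate family with degrees at most $d$. If $\chi_1, \dots, \chi_m$ are not all trivial, then $|\E_y \prod_{i=1}^m \chi_i(P_i(y))| \ll_d q^{-2^{-d}}$.
\end{lem}

\begin{proof}
Let $p$ be the characteristic, and put $\psi(x) = \exp(2\pi i \Tr_{\F_q/\F_p}(x)/p)$. For $R = \sum_j c_j y^j \in \F_q[y]$, define
\[
R^\flat(y) = \sum_{\ell \ge 1, \ p \nmid \ell} \Big( \sum_{i \ge 0} c_{\ell p^i}^{1/p^i} \Big) y^\ell.
\]
Since $\psi(x^p) = \psi(x)$, we have $\psi(R(y)) = \psi(c_0) \psi(R^\flat(y))$ on $\F_q$. Let $\beta_n$ be the maximum of $|\E_y \psi(R(y))|$ over all $R$ with $\deg R \le n$ and $R^\flat \ne 0$.

Every character has the form $x \mapsto \psi(ax)$. So $\prod_i \chi_i(P_i(y)) = \psi(R(y))$ for some $R$ of degree at most $d$, and nondegeneracy forces $R^\flat \ne 0$. It remains to bound $\beta_d$. As $\beta_1 = 0$, it suffices to show that
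\[
\beta_n^2 \le \beta_{n-1} + n^2/q \qquad \text{for } n \ge 2.
\]

We may assume that $R = R^\flat$ and that $R$ has degree exactly $n$, so that $p \nmid n$. Write
\[
R_h(y) = R(y+h) - R(y) = \sum_{j < n} b_j(h) y^j.
\]
Each $b_j$ is a polynomial of degree at most $n$, and $b_{n-1}(h) = n c_n h$. Let $n - 1 = \ell p^a$ with $p \nmid \ell$. The coefficient of $y^\ell$ in $R_h^\flat$, raised to the power $p^a$, equals
\[
n c_n h + \sum_{0 \le i < a} b_{\ell p^i}(h)^{p^{a-i}}.
\]
This is a polynomial in $h$ of degree at most $n^2$. It is nonzero, because its derivative is $n c_n \ne 0$. Thus $R_h^\flat \ne 0$ for all but at most $n^2$ values of $h$, and
\[
\Big| \E_y \psi(R(y)) \Big|^2 = \E_h \E_y \psi(R_h(y)) \le \beta_{n-1} + n^2/q. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: uniform}]
We induct on $m$. For $m = 0$ both products in \eqref{eq: main} are empty and the left side vanishes. Let $m \ge 1$.

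Nondegeneracy implies that each $P_i$ is nonconstant. Taking $\chi_m = \overline{\chi_1 \cdots \chi_{m-1}}$ in the definition shows that the family $P_1 - P_m, \dots, P_{m-1} - P_m$ is also nondegenerate. The substitution $x \mapsto x - P_m(y)$ gives
\[
2 \E_x B\bff(x) = \E_x f_m(x) \Big( \E_y \prod_{i < m} f_i \big( x + (P_i - P_m)(y) \big) - \prod_{i < m} \E_z f_i(z) \Big).
\]
By the Cauchy--Schwarz inequality and the induction hypothesis, the right side is $O_{m,d}(q^{-\gamma'})$ for some $\gamma' = \gamma'(m,d) > 0$, uniformly over $1$-bounded $\bff$. Together with Lemma \ref{lem: weyl}, this gives conditions (i) and (ii) of Proposition \ref{prop: criterion} with $\delta \ll_{m,d} q^{-\min\{\gamma', 2^{-d}\}}$. That proposition completes the induction.
\end{proof}

\subsection{From equidistribution to nondegeneracy}

\begin{lem} \label{lem: nondegenerate}
If $\{P_1, \dots, P_m\} \subseteq (\F_p[t])[y]$ is good for irrational equidistribution, then its reduction modulo $Q$ is nondegenerate for all but finitely many monic irreducible $Q \in \F_p[t]$.
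\end{lem}

\begin{proof}
Let $e$ be the nontrivial continuous character of $\T$ given by $e(\sum_j c_j t^j) = \exp(2\pi i c_{-1}/p)$. The set
\[
\Gamma = \Big\{ \alpha \in \T^m : n \mapsto e \Big( \sum_{i=1}^m P_i(n) \alpha_i \Big) \text{ is constant on } \F_p[t] \Big\}
\]
is a closed subgroup of $\T^m$. If some coordinate of $\alpha$ is not rational, then by hypothesis the F{\o}lner averages of $e(\sum_i P_i(n) \alpha_i)$ tend to $0$, so $\alpha \notin \Gamma$. Hence $\Gamma$ is countable. A countable compact group is finite, since its Haar probability measure gives all points the same mass. Let $M \in \F_p[t] \setminus \{0\}$ be a common denominator for the coordinates of the elements of $\Gamma$.

Suppose that $Q \nmid M$. The map $x \mapsto e(x/Q)$ is a nontrivial character of the field $\F_p[t]/(Q)$, so any characters $\chi_1, \dots, \chi_m$ of this field can be written as $\chi_i(x) = e(s_i x/Q)$ with $s_i \in \F_p[t]$. If $\prod_i \chi_i(P_i(y))$ is constant, then $(s_1/Q, \dots, s_m/Q) \in \Gamma$. It follows that $Q \mid M s_i$, and hence $Q \mid s_i$, for every $i$. So all the $\chi_i$ are trivial.
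\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemma \ref{lem: nondegenerate}, Theorem \ref{thm: uniform} applies for all but finitely many $Q$. The left side of \eqref{eq: main} never exceeds $2$, so the remaining $Q$ are covered by enlarging the implied constant.
\end{proof}


\section{Power saving for polynomial patterns} \label{sec: power saving}

\begin{proof}[Proof of Corollary \ref{cor: power saving}]
We may assume $\gamma \le 1$. With $\bff = (1_{A_1}, \dots, 1_{A_m})$, the number of pairs is $q^2 \E_x 1_{A_0}(x) T\bff(x)$. Replacing $T\bff$ by $\pi(\bff)$ gives the main term. By the Cauchy--Schwarz inequality and Theorem \ref{thm: main}, the error is $O(q^2 (|A_0|/q)^{1/2} q^{-\gamma})$, as required.

For the second assertion, Lemma \ref{lem: nondegenerate} lets us assume that the family is nondegenerate over $\F_q$. Put $P_0 = 0$. The polynomials $P_i - P_j$, $0 \le i < j \le m$, are then nonconstant, so at most $d \binom{m+1}{2}$ values of $y$ give a pattern with a repeated element. If $A$ contains no other patterns, the count with $A_0 = \dots = A_m = A$ is $O(|A|)$, and $|A| \le |A|^{1/2} q^{3/2 - \gamma}$. Comparison with the first assertion gives
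\[
q^{1-m} |A|^{m+1} \ll |A|^{1/2} q^{3/2 - \gamma},
\]
which rearranges to $|A| \ll q^{1 - \gamma/(m + 1/2)}$.
\end{proof}


\end{document}
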